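\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\rmd}{\,\mathrm d}

\title[Localisation of strongly reinforced jump processes]{A short proof of localisation for strongly vertex-reinforced jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Collevecchio and Nguyen: on a graph with bounded degree, the strongly vertex-reinforced jump process has finite range, has exactly one vertex with unbounded local time, and is eventually confined to the star around that vertex. The main tool is an explicit subinvariant measure for the pair formed by the position and the local times. The proof needs no monotonicity, smoothness or regular growth of the reinforcement function.
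\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The model and the main result}
Let $\mathcal G=(V,E)$ be a connected simple graph, finite or infinite, with at least two vertices and with all degrees at most $d<\infty$. Write $x\sim y$ for adjacency, $\delta$ for the graph distance, and $\Bcal_r(x)$ for the set of vertices within distance $r$ of $x$. Fix a vertex $\rho$ and positive numbers $\ell=(\ell_v)_{v\in V}$, and put $\ell_*:=\inf_v\ell_v$ and $\ell^*:=\sup_v\ell_v$. Let $w:[\ell_*,\infty)\to(0,\infty)$ be a Borel function.

The \textbf{vertex-reinforced jump process} VRJP$(\ell,w)$ is the c\`adl\`ag process $(X_t)_{t\ge0}$ that starts at $\rho$ and, given its past at time $t$, jumps to each neighbour $y$ of $X_t$ at rate $w(L(y,t))$. Here
\[
L(y,t):=\ell_y+\int_0^t\one_{\{X_s=y\}}\rmd s
\]
is the \textbf{local time} at $y$. We write $L(t):=(L(y,t))_{y\in V}$.

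\begin{assumption}\label{ass}
We suppose throughout that
\begin{itemize}
\item[i.] $0<\ell_*\le\ell^*<\infty$;
\item[ii.] $w$ is bounded on bounded intervals and $\int_{\ell_*}^\infty\rmd u/w(u)<\infty$;
\item[iii.] $w_*:=\inf_{v\in V}w(\ell_v)>0$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the following statements hold almost surely.
\begin{itemize}
\item[(a)] The process visits only finitely many vertices.
\item[(b)] Exactly one vertex $v$ satisfies $L(v,\infty)=\infty$. Every neighbour of $v$ is visited infinitely often, and every vertex outside $\Bcal_1(v)$ is visited finitely often.
\end{itemize}
\end{theorem}

Collevecchio and Nguyen \cite[Theorem 1.2]{CN} proved (a) under condition i for non-decreasing $w$ with $1/w$ integrable. They proved (b) when $w$ is moreover continuously differentiable and obeys two growth conditions modelled on regular variation of index larger than one. A non-decreasing $w$ is bounded on bounded intervals and has $w_*\ge w(\ell_*)>0$. Hence Theorem~\ref{thm:main} contains their theorem.

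They also conjectured that it suffices for $w$ to be c\`adl\`ag with $1/w$ integrable. Theorem~\ref{thm:main} confirms this whenever iii holds, for instance if $w$ is continuous, if its left limits are positive, or if $\ell$ takes finitely many values. We do not prove (a) when $w_*=0$. In that case our argument still gives (b) on the event that the range is finite.

\subsection{Literature review}
The VRJP was proposed by Werner and first analysed by Davis and Volkov \cite{DV02,DV04}. For linear $w$, Sabot and Tarr\`es \cite{ST} identified it, after a time change, with a mixture of Markov jump processes.

Under strong reinforcement, Raimond and Nguyen \cite{RN} obtained localisation on complete graphs for $w(t)=t^\alpha$, $\alpha>1$. Collevecchio, Nguyen and Volkov \cite{CNV} treated $\Z$ under a regularity condition on $w$, which they conjectured to be superfluous; Theorem~\ref{thm:main} shows that it is. General graphs were reached in \cite{CN}. The proof of (b) given there combines a Poisson equation, the matrix-tree theorem, a non-convergence theorem of Raimond and Tarr\`es \cite{RT}, and a comparison of the growth rates of clusters of vertices. None of these is needed here.

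Our proof of (b) is closest to work on the discrete-time edge-reinforced walk. Cotar and Limic \cite[Proposition 19]{CL} bounded the joint law of the edge traversal counts in terms of a product of reciprocal weights. Cotar and Thacker \cite{CT} deduced that the second largest count stays bounded, and so settled Sellke's conjecture. Proposition~\ref{prop:sub} below is a continuous-time counterpart of the Cotar--Limic bound, and we use it in the manner of Cotar and Thacker. It was remarked in \cite{CNV} that their method seems ill suited to continuous local times. What makes it work here is to integrate over the initial local times.

For (a) we follow the established scheme of trapping the process each time it enters new territory; see \cite{Volkov,BRS} and \cite[Section 3]{CN}. In particular, Proposition~\ref{prop:trap} and inequality \eqref{eq:cut} play the roles of the trapping and cut-set estimates of \cite{CN}. We obtain both from first moments.

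\subsection{Strategy of the proof and outline of the paper}
Section~\ref{sec:constr} fixes the construction and notation, and Section~\ref{sec:range} proves (a). Section~\ref{sec:finite} proves (b), starting from the following observation. On a finite set $S$ of vertices, consider the density
\[
m(y,a)=\prod_{u\in S\setminus\{y\}}\frac1{w(a_u)},
\]
where $y$ stands for the position and $a$ for the local times. For fixed $a$ it is proportional to $w(a_y)$, so it is in detailed balance with the jumps. It also does not depend on $a_y$, the only coordinate that moves between jumps. It is therefore subinvariant for $(X_t,L(t))$. Since $1/w$ is integrable, the local times at the unoccupied vertices are then tight as $t\to\infty$, and two local times cannot both diverge.

\section{Construction of the process}\label{sec:constr}

For $x\in V$ and a bounded vector $a\in[\ell_*,\infty)^V$, put
\[
q(x,a):=\sum_{y\sim x}w(a_y)\in(0,\infty).
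\]
The local times of the neighbours of $x$ do not change while the process sits at $x$. So the VRJP is built as follows: on arriving at $x$ with local times $a$, it waits for an exponential time of rate $q(x,a)$, and then independently moves to $y\sim x$ with probability $w(a_y)/q(x,a)$. Let $\tau_0:=0$ and let $\tau_1<\tau_2<\cdots$ be the jump times, all of which are finite.

There is no explosion. Indeed, the variables $(\tau_{n+1}-\tau_n)\,q(X_{\tau_n},L(\tau_n))$ are independent standard exponentials, so their sum is almost surely infinite. If $\sup_n\tau_n$ were finite, the local times and hence the rates would be bounded, and this sum would be finite.

The pair $Z_t:=(X_t,L(t))$ is a Markov process. We restart it only at a jump time or a fixed time after one, where the Markov property is immediate from the construction. We write $\P_{x,a}$ and $\E_{x,a}$ when $Z_0=(x,a)$, and $\P:=\P_{\rho,\ell}$.

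We use the standard \textbf{compensation formula} for marked point processes \cite[Chapter VIII]{Bremaud}: for any starting state and any non-negative predictable processes $(\Phi_t(y))_{t\ge0}$, $y\in V$,
\begin{equation}\label{eq:comp}
\E\sum_{n\ge1}\Phi_{\tau_n}(X_{\tau_n})=\E\int_0^\infty\sum_{y\sim X_t}\Phi_t(y)\,w(L(y,t))\rmd t .
\end{equation}
It yields the following case of L\'evy's extension of the Borel--Cantelli lemma.

\begin{lemma}\label{lem:visits}
Let $I_y(t):=\int_0^t\one_{\{X_s\sim y\}}w(L(y,s))\rmd s$. Almost surely, the vertex $y$ is visited finitely often if and only if $I_y(\infty)<\infty$.
\end{lemma}

\begin{proof}
Let $N_y(t)$ count the jumps to $y$ in $(0,t]$. By \eqref{eq:comp}, $\E N_y(T)=\E I_y(T)$ for every stopping time $T$. Take for $T$ the time at which one of $N_y$, $I_y$ reaches the integer $k$. Both expectations are then at most $k$. So, on the event that this process never reaches $k$, the other is almost surely bounded. Now let $k\to\infty$.
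\end{proof}

Finally, set $F(K):=\int_K^\infty\rmd u/w(u)$ for $K\ge\ell_*$. Then $F(K)\to0$ as $K\to\infty$.

\section{Finite range of the process}\label{sec:range}

Let $T_r:=\inf\{t\ge0:\delta(\rho,X_t)=r\}$. Since balls are finite, Theorem~\ref{thm:main}(a) is a consequence of the next result.

\begin{theorem}\label{thm:range}
There is $\gamma<1$ such that $\P(T_{4k}<\infty)\le\gamma^k$ for all $k\ge0$.
\end{theorem}

We first show that an unvisited vertex can capture the process.

\begin{proposition}\label{prop:trap}
For each $M\ge\ell^*$ there is $p\in(0,1)$ with the following property. If $x\sim v$, $a_v=\ell_v$ and $a_u\le M$ for all $u\in\Bcal_2(v)$, then
\[
\P_{x,a}\big(X_t\in\Bcal_1(v)\text{ for all }t\ge0\big)\ge p .
\]
\end{proposition}

\begin{proof}
Put $c:=d\sup_{[\ell_*,M+2]}w$ and choose $K\ge\ell_*$ with $c(1+c)F(K)\le1/2$. With probability at least $w_*e^{-c}\cdot e^{-cK}$, the first jump occurs before time $1$, leads to $v$, and is followed by a stay longer than $K$. On this event, restart the clock at time $\tau_1+K$. The process now starts at $v$, with $L(v,0)\ge K$ and $L(u,0)\le M+1$ for $u\in\Bcal_2(v)\setminus\{v\}$. It suffices to show that it remains in $\Bcal_1(v)$ with probability at least $1/2$. Let
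\[
A_t:=\int_0^t\one_{\{X_s\sim v\}}\rmd s,\qquad \eta:=\inf\{t\ge0:A_t\ge1\text{ or }X_t\notin\Bcal_1(v)\}.
\]
Up to time $\eta$, all local times in $\Bcal_2(v)\setminus\{v\}$ are at most $M+2$.

Give a jump to or from $v$ at time $t$ the weight $1/w(L(v,t))$. Each jump to $v$ has the same weight as the preceding jump from $v$, because $L(v,\cdot)$ is constant in between. So, during $(0,\eta]$, the total weight of the jumps to $v$ is at most that of the jumps from $v$. Applying \eqref{eq:comp} to both totals gives
\[
\E A_\eta\le\E\int_0^\eta\one_{\{X_t=v\}}\frac{q(v,L(t))}{w(L(v,t))}\rmd t
\le c\,\E\int_{L(v,0)}^{L(v,\eta)}\frac{\rmd u}{w(u)}\le cF(K).
\]
Before $\eta$, jumps out of $\Bcal_1(v)$ occur at rate at most $c\one_{\{X_t\sim v\}}$. By Markov's inequality and \eqref{eq:comp},
\[
\P(\eta<\infty)\le\P(A_\eta\ge1)+c\,\E A_\eta\le(1+c)\,cF(K)\le\tfrac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
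Take $p$ from Proposition~\ref{prop:trap} with $M:=\ell^*+2/w_*$. We show that, for each $r\ge0$,
\begin{equation}\label{eq:step}
\P(T_r<\infty,\ T_{r+4}=\infty)\ge\tfrac p2\,\P(T_r<\infty),
\end{equation}
which gives the theorem with $\gamma=1-p/2$.

Let $D:=V\setminus\Bcal_{r+1}(\rho)$. We may assume $D\ne\emptyset$, since otherwise $T_{r+4}=\infty$. For $j=1,2$, let $C_j$ be the set of vertices at distance exactly $j$ from $D$. Let $\sigma$ be the hitting time of $C_1$, and let $\Theta$ be the time spent in $C_2$ before $\sigma$. No vertex of $C_1\cup D$ is visited before $\sigma$, and every vertex of $C_2$ has a neighbour in $C_1$. So, before $\sigma$, jumps into $C_1$ occur at rate at least $w_*\one_{\{X_t\in C_2\}}$. By \eqref{eq:comp},
\begin{equation}\label{eq:cut}
w_*\,\E\Theta\le\P(\sigma<\infty)\le\P(T_r<\infty).
\end{equation}
By Markov's inequality, the event $G:=\{T_r<\infty,\ \Theta\le2/w_*\}$ has probability at least $\frac12\P(T_r<\infty)$.

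On $G\cap\{\sigma=\infty\}$ we have $T_{r+4}=\infty$. On $G\cap\{\sigma<\infty\}$, which is determined at time $\sigma$, choose a neighbour $v\in D$ of $X_\sigma$. Then $\delta(\rho,v)=r+2$ and $L(v,\sigma)=\ell_v$. Moreover, all local times in $\Bcal_2(v)\subset D\cup C_1\cup C_2$ are at most $M$ at time $\sigma$. By Proposition~\ref{prop:trap}, with conditional probability at least $p$ the process stays in $\Bcal_1(v)\subset\Bcal_{r+3}(\rho)$ from then on, so that $T_{r+4}=\infty$. This proves \eqref{eq:step}.
\end{proof}

\section{Strongly reinforced VRJP on a finite set}\label{sec:finite}

This section is devoted to the following result, whose proof does not use condition iii of Assumption~\ref{ass}.

\begin{theorem}\label{thm:one}
Almost surely on the event that the range is finite, at most one vertex has unbounded local time.
\end{theorem}

\subsection{A subinvariant measure}
Fix a finite set $S\subset V$ with $|S|\ge2$, and let $\zeta$ be the exit time from $S$. We regard $a\in\R_*^S:=[\ell_*,\infty)^S$ as a vector indexed by $V$, by setting $a_u:=\ell_u$ for $u\notin S$. If $Z$ starts in $S\times\R_*^S$, it stays there until $\zeta$. Define a measure $\mu$ on $S\times\R_*^S$ by
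\[
\mu(f):=\sum_{y\in S}\int_{\R_*^S}f(y,a)\,m(y,a)\rmd a,\qquad m(y,a):=\prod_{u\in S\setminus\{y\}}\frac1{w(a_u)} .
\]

\begin{proposition}\label{prop:sub}
For all $t\ge0$ and all Borel functions $f\ge0$ on $S\times\R_*^S$,
\[
\int\E_z\big[f(Z_t);\,t<\zeta\big]\,\mu(\mathrm dz)\le\mu(f).
\]
\end{proposition}

\begin{proof}
Let $e_y$ be the unit vector at $y$. A stay of length $s$ and a jump inside $S$ are described by the operators
\[
U_sf(y,a):=e^{-sq(y,a)}f(y,a+se_y),\qquad Jf(x,a):=\sum_{y\in S,\ y\sim x}w(a_y)f(y,a).
\]
Neither $m(y,a)$ nor $q(y,a)$ depends on $a_y$, and $\R_*^S+se_y\subset\R_*^S$. Translating the variable $a_y$ therefore gives
\begin{equation}\label{eq:U}
\mu(U_sf)\le\mu(e^{-sq}f),\qquad \mu(q\,U_sf)\le\mu(qe^{-sq}f).
\end{equation}
The detailed balance relation $m(x,a)w(a_y)=m(y,a)w(a_x)$, for $x,y\in S$, gives
\begin{equation}\label{eq:J}
\mu(Jf)=\sum_{y\in S}\int_{\R_*^S} f(y,a)\,m(y,a)\sum_{x\in S,\ x\sim y}w(a_x)\rmd a\le\mu(qf).
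\end{equation}

Put $P^n_tf(z):=\E_z[f(Z_t);\,t<\zeta\wedge\tau_n]$. We decompose according to the last jump before time $t$. The Markov property at $\tau_k$ yields
\begin{align*}
P_t^{n+1}f(z)
&=U_tf(z)+\sum_{k=1}^n\E_z\big[U_{t-\tau_k}f(Z_{\tau_k});\,\tau_k\le t,\ \tau_k<\zeta\big]\\
&=U_tf(z)+\int_0^tP^n_{u}(JU_{t-u}f)(z)\rmd u .
\end{align*}
The second equality is \eqref{eq:comp} with $\Phi_u(y)=U_{t-u}f(y,L(u))$ when $y\in S$ and $u\le t\wedge\zeta\wedge\tau_n$, and $\Phi_u(y)=0$ otherwise.

We claim that $\mu(P^n_tf)\le\mu(f)$ for all $t$ and $f$. This is clear for $n=0$, as $P^0_tf=0$. If it holds for $n$, then by \eqref{eq:J}, \eqref{eq:U} and Tonelli's theorem,
\[
\mu(P_t^{n+1}f)\le\mu(U_tf)+\int_0^t\mu(JU_sf)\rmd s
\le\mu\Big(\Big[e^{-tq}+\int_0^tqe^{-sq}\rmd s\Big]f\Big)=\mu(f).
\]
Since $\tau_n\uparrow\infty$, monotone convergence completes the proof.
\end{proof}

\subsection{Localisation}
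Let $\Gamma_S$ be the event that $\zeta=\infty$ and at least two vertices have unbounded local time.

\begin{proposition}\label{prop:ae}
For every $x\in S$ and Lebesgue-almost every $a\in\R_*^S$, we have $\P_{x,a}(\Gamma_S)=0$.
\end{proposition}

\begin{proof}
Write $|a|:=\sum_{u\in S}a_u$. For $R>0$ and $K\ge\ell_*$, let
\[
\Delta_t:=\big\{(y,b)\in S\times\R_*^S:\ t\le|b|\le t+R,\ \ b_u\ge K\text{ for some }u\in S\setminus\{y\}\big\}.
\]
To bound $\mu(\Delta_t)$, fix $y$ and $u$ and integrate first in $b_y$. This variable ranges over an interval of length at most $R$ and does not appear in $m(y,b)$. Integrating next in the other variables, we get
\[
\mu(\Delta_t)\le R\,|S|^2F(\ell_*)^{|S|-2}F(K)\qquad\text{for all }t\ge0 .
\]
Suppose the process starts from $(x,a)$ with $|a|\le R$. On $\Gamma_S$ we have $|L(t)|=|a|+t$. Also, two of the local times eventually exceed $K$, and at any moment at least one of them belongs to an unoccupied vertex. Hence $Z_t\in\Delta_t$ for all large $t$. By Fatou's lemma and Proposition~\ref{prop:sub},
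\[
\sum_{x\in S}\int_{|a|\le R}\P_{x,a}(\Gamma_S)\,m(x,a)\rmd a\le\liminf_{n\to\infty}\mu(\Delta_n)\le R\,|S|^2F(\ell_*)^{|S|-2}F(K).
\]
Letting $K\to\infty$ shows that the left-hand side vanishes. The result follows, since $R$ is arbitrary and $m>0$.
\end{proof}

The exceptional set of initial local times does no harm, because the process randomises its own local times.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Fix a path $\rho=x_0\sim x_1\sim\dots\sim x_n$ such that $x_n$ belongs to $S:=\{x_0,\dots,x_{n-1}\}$. Let $\Pi$ be the event that $X_{\tau_k}=x_k$ for $0\le k\le n$. On $\Pi$, the first $n$ holding times $(s_0,\dots,s_{n-1})$ have the joint sub-probability density
\[
\prod_{k=0}^{n-1}w\big(a^{(k)}_{x_{k+1}}\big)\,e^{-s_kq(x_k,a^{(k)})},\qquad\text{where } a^{(k)}:=\ell+\sum_{j<k}s_je_{x_j},
\]
and $L(\tau_n)=a^{(n)}$. The affine map $(s_0,\dots,s_{n-1})\mapsto(a^{(n)}_u)_{u\in S}$ from $\R^n$ to $\R^S$ is onto, so preimages of null sets are null. Thus, on $\Pi$, the vector $L(\tau_n)\in\R_*^S$ has an absolutely continuous law. By the Markov property at $\tau_n$ and Proposition~\ref{prop:ae},
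\[
\P(\Pi\cap\Gamma_S)=\E\big[\one_\Pi\,\P_{x_n,L(\tau_n)}(\Gamma_S)\big]=0 .
\]
If the range is finite, it equals $\{X_{\tau_0},\dots,X_{\tau_{n-1}}\}$ for all large $n$. So the event that the range is finite and two local times are unbounded is covered by countably many of the null events $\Pi\cap\Gamma_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By part (a) the range is almost surely finite, so some vertex $v$ has $L(v,\infty)=\infty$. By Theorem~\ref{thm:one}, this vertex is unique.

Let $y\notin\Bcal_1(v)$. Then $y$ and all its neighbours have bounded local times. Since $w$ is bounded on bounded intervals, $I_y(\infty)<\infty$. By Lemma~\ref{lem:visits}, $y$ is visited finitely often.

Let $y\sim v$, and suppose that $y$ is visited finitely often. Then $w(L(y,t))$ is eventually a positive constant. As the process spends infinite time at $v$, we get $I_y(\infty)=\infty$. By Lemma~\ref{lem:visits}, this has probability zero.
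\end{proof}

\end{document}
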